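\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ke}{\kappa_{\rm ex}}
\newcommand{\negl}{O(R^{-\infty})}

\begin{document}
\title{The Range of Hidden Order in Critical Absorbing States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Absorbing states reached from random initial conditions are hyperuniform only up to a finite length. Simulations indicate that many-body correlations persist beyond it, over a length that diverges with exponent $0.8$ in two dimensions. Here we prove an inequality, valid for any conserved dynamics, which requires a many-body length with exponent at least $2/d$. We then solve a stochastic particle model in $d=1,2,3$ whose critical density variance decays as $R^{-\lambda}$, for any $d<\lambda<d+1$, and obtain every moment of the local density up to constant factors. Hyperuniformity ends at a length with exponent $2/(2\lambda-d)$, where the skewness and kurtosis have diverging peaks. Gaussian statistics returns at a length with exponent exactly $2/d$. The order hidden between the two is a fractal of vacancies of dimension $d/2$.
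\end{abstract}
\maketitle

Many systems of locally interacting particles either freeze or remain active forever, depending on whether their density $\rho$ is below or above a critical value $\rho_c$. At the transition, the Conserved Lattice Gas (CLG) and the Random Organization (RO) model become hyperuniform~\cite{HL}. The variance of the density $\rho_R$, coarse-grained over a length $R$, then decays as $\sigma^2(R)\sim R^{-\lambda}$ with $\lambda>d$. In two dimensions $\lambda\simeq2.45$, and a mapping to depinning relates $\lambda$ to a roughness exponent~\cite{Wiese}.

At a distance $\Delta=\rho_c-\rho>0$ from the transition, this decay stops at a length $\xi_h\sim\Delta^{-\nu_h}$. Zheng, Parmar and Pica Ciamarra~\cite{ZPP} found numerically that order survives beyond $\xi_h$ in the two-dimensional CLG and RO models. The skewness $\gamma$ and the excess kurtosis $\ke$ of $\rho_R$ develop diverging extrema. They measured $\nu_h\simeq0.6$, and a larger exponent, $0.8$, for the range of the many-body correlations and for that of the freezing time. Goldstein, Lebowitz and Speer~\cite{GLS1} later proposed that the variance has three regimes, separated by two diverging lengths, and proved this in one dimension~\cite{GLS2}.

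In two and three dimensions, however, this picture rests on simulations. Even in the simpler parking model, the recent sharp near-critical result of Bou-Rabee and Panagiotis~\cite{BP} concerns the mean number of visits to a site. To our knowledge, the two lengths and the moments of $\rho_R$ have not been derived for any model in $d=2$ or $3$.

In this Letter, we first prove a lower bound on the many-body length that applies to the CLG and RO models themselves. Its exponent is $2/d$, which exceeds the measured $0.8$. We then determine both lengths, and all moments of $\rho_R$, in a parking model with a hyperuniform critical state. The proof of the second result is in the Supplementary Material (SM).

Consider a periodic box of volume $V$ with a Bernoulli or Poisson initial condition. The particle number $N$ has variance $\chi V$, with $\chi=\rho(1-\rho)$ or $\chi=\rho$, respectively. The dynamics may be any conservative, translation-invariant rule that does not depend on $\rho$. A run ends at absorption or at an arbitrary fixed cut-off time. For a translation-covariant observable $A(x)\ge0$ of the run, with finite variance, define the length $\xi_A$ through the correlation volume
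\begin{equation}
\xi_A^d=\int dx\left[\frac{\av{A(0)A(x)}}{\av{A}^2}-1\right],
\label{eq:xiA}
\end{equation}
where the integral is a sum on a lattice.

\begin{theorem}
For every $V$ and $\rho$,
\begin{equation}
\xi_A^d\ge\chi\,\big(\partial_\rho\ln\av{A}\big)^2 .
\label{eq:bound}
\end{equation}
Suppose that there are density intervals, arbitrarily close to $\rho_c$, across each of which some $\av A$ changes by at least a fixed factor $b>1$. Then no uniform bound $\xi_A\le C\Delta^{-\nu}$ with $\nu<2/d$ holds on these intervals.
\end{theorem}

\begin{proof}
The density enters only through the weight of the initial configuration, whose logarithmic derivative is $(N-\rho V)/\chi$. Hence $\partial_\rho\av A={\rm Cov}(\bar A,N)/\chi$, where the spatial average $\bar A$ has variance $\av A^2\xi_A^d/V$. The Cauchy--Schwarz inequality gives Eq.~(\ref{eq:bound}). If $\xi_A\le C\Delta^{-\nu}$, integration across an interval within $\Delta$ of $\rho_c$ gives $\ln b\le C'\Delta^{1-d\nu/2}$. For $\nu<2/d$ this fails as $\Delta\to0$.
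\end{proof}

The argument adapts those of Chayes \emph{et al.} for disordered systems~\cite{CCFS} and of Berthier \emph{et al.} for glasses~\cite{Berthier}, with the initial condition in the role of the disorder. It bears on both kinds of correlation studied in Ref.~\cite{ZPP}.

For the structure, take $A=(\rho_R-\rho)^2$ in the final state, so that $\xi_A$ is a four-point length. The explicit dependence of $A$ on $\rho$ contributes $-2\av{\rho_R-\rho}=0$ to the derivative, and therefore $\xi_A^d\ge\chi(\partial_\rho\ln\sigma^2)^2$. To say that hyperuniformity ends at $R=\xi_h$ is to say that $\sigma^2(R)$ exceeds, by a fixed factor, the value it takes closer to $\rho_c$. This is the hypothesis of Theorem~1. The crossover alone thus forces a four-point length with exponent at least $2/d$. Here the integrand of Eq.~(\ref{eq:xiA}) is at most $\ke+2$, so $\xi_A$ reflects the amplitude of the correlations as well as their range.

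For the dynamics, let $A(x)$ be the indicator that the local freezing time exceeds $T$. Assume that in large systems this time is finite for $\rho<\rho_c$ and diverges in probability as $\rho\to\rho_c$. For large $T$, $\av A$ then passes from $1/4$ to $3/4$ across an interval close to $\rho_c$. On that interval the integrand is at most $3$, so the bound constrains the range itself. In $d=2$, regions that freeze late are correlated over a length with exponent at least $1$. The value $0.8$ may fit particular correlation functions at accessible densities, but it cannot describe the full extent of the hidden order.

To obtain exact exponents we turn to a model of the parking, or particle--hole, type~\cite{CRS,BP}. Each site of $\mathbb Z^d$ has $s(x)$ slots and starts with an independent Poisson number $m(x)$ of particles, of mean $\rho$. Particles in excess of the slots are active and jump to random neighbouring sites. The slots form a stationary field of mean $\rho_c$, independent of the particles. We assume that, for some $0<\alpha<1$, all $p\ge2$ and all finitely supported $f$,
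\begin{equation}
\Big\langle\Big|\sum_xf(x)\,[s(x)-\rho_c]\Big|^p\Big\rangle^{2/p}\asymp\int_{[-\pi,\pi]^d}|k|^\alpha\,|\hat f(k)|^2\,dk .
\label{eq:slots}
\end{equation}
The symbol $\asymp$ means that the ratio lies between two positive constants, which may depend on $p$. The slots are thus hyperuniform with $\lambda=d+\alpha$, and their own skewness and kurtosis are bounded. The SM gives an example for each $\alpha$.

Let $n(x)$ be the final occupation and $h=s-n$ the number of vacancies. We show that $\av h=\Delta$, so the absorbing state tends to the slot field at the transition. We set $\rho_R=\sum_xw_R(x)n(x)$, where $w_R(x)\propto w(x/R)$ has unit sum and $w\ge0$ is a smooth window supported in $[-1,1]^d$. The same average of the initial configuration is $\rho_R^0$.

\begin{theorem}
Let $d\le3$ and $\xi=\Delta^{-2/d}$. There are constants $\Delta_0,R_0>0$ such that, for each integer $p\ge2$ and uniformly in $0<\Delta\le\Delta_0$ and $R\ge R_0$,
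\begin{equation}
\av{|\rho_R-\rho|^p}\asymp R^{-p\lambda/2}+R^{-pd/2}\min\{1,(R/\xi)^{d/2}\}.
\label{eq:main}
\end{equation}
Moreover:

(a) If $R/\xi$ is small enough and the second term exceeds the first by a large enough factor, then $\av{(\rho-\rho_R)^p}$ is positive and of the order of the second term.

(b) For $R\ge\xi$, $\av{|\rho_R-\rho_R^0|^p}^{1/p}\le CR^{-d/2}(\xi/R)^{1/2}$.

(c) For any fixed $a>0$ and $\xi^a\le R\le\xi$, a cube of radius $R$ contains a vacancy with probability $\asymp(R/\xi)^{d/2}$.
\end{theorem}

For $p=2$, Eq.~(\ref{eq:main}) gives the three regimes proposed in Ref.~\cite{GLS1}, together with their exponents:
\begin{equation}
\sigma^2(R)\asymp
\begin{cases}
R^{-\lambda}, & R\le\xi_h,\\
\Delta R^{-d/2}, & \xi_h\le R\le\xi,\\
R^{-d}, & R\ge\xi,
\end{cases}
\qquad \xi_h=\Delta^{-\nu_h},\quad \nu_h=\frac{2}{2\lambda-d}.
\end{equation}
The two lengths separate because $\lambda>d$. Formally setting $d=1$ and $\lambda=2$ reproduces the lengths $\Delta^{-2/3}$ and $\Delta^{-2}$ of the one-dimensional CLG~\cite{GLS2}.

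For $p>2$, the standardized moment $\av{|\rho_R-\rho|^p}/\sigma^p$ is of order $1+\Delta R^{(d+p\alpha)/2}$ below $\xi_h$, and of order $(\xi/R)^{(p-2)d/4}$ between $\xi_h$ and $\xi$. It therefore peaks at $R\asymp\xi_h$. With part (a), this gives
\begin{equation}
-\min_R\gamma\asymp\Delta^{-\mu},\qquad \max_R\ke\asymp\Delta^{-2\mu},\qquad \mu=\frac{\lambda-d}{2\lambda-d}.
\end{equation}
The distribution remains strongly non-Gaussian throughout $\xi_h\le R\ll\xi$. By part (b) and the central limit theorem for $\rho_R^0$, it is Gaussian for $R\gg\xi$. In this model the hidden order thus ends at a length with exponent exactly $2/d$.

Part (c) explains these laws. A vacant site has never emitted a particle, and this ties the number of vacancies around it to the initial density fluctuations. A window smaller than $\xi$ typically holds either no vacancy or of the order of $R^{d/2}$ of them. Since the mean number is of order $\Delta R^d$, the second case has probability of order $\Delta R^{d/2}$. The vacancies form a fractal of dimension $d/2$, and the rare windows that meet it produce a low-density tail, as observed in Ref.~\cite{ZPP}. The scale $\Delta^{-2/d}$ is familiar from heuristic treatments of two-species annihilation~\cite{TW}, and similar counting is used for persistent sites~\cite{MR}. The main step of our proof is to show that the presence of a vacancy, although rare, does not inflate the initial fluctuations around it on any scale.

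In summary, we have bounded the many-body length from below for general conserved dynamics, and found all moments of the local density in a model with a hyperuniform critical state. In that model $\lambda$ is an input, whereas the CLG and RO models generate it dynamically. That Eq.~(\ref{eq:main}) also holds for them is a conjecture. With $d=2$ and $\lambda=2.45$, it predicts $\nu_h\simeq0.69$ and $\mu\simeq0.16$. This $\nu_h$ lies between the exponents measured for the minimum of the scaled variance, $0.6$, and for the extrema of $\gamma$ and $\ke$, $0.715$~\cite{ZPP}, which should then merge asymptotically. The outer exponent $1$ is close to the estimate $1.06$ of Ref.~\cite{GLS1}. The predicted intermediate growth $R^3$ of the number variance is faster than the $R^{2.47}$ fitted there at $\Delta=0.01$, but at that density $\xi/\xi_h$ is only about $4$. A test that needs no estimate of $\rho_c$ is that the product of $\max_R\ke$ and $\min_RR^d\sigma^2$ should stay of order one as the transition is approached.

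\newpage
\begin{center}\textbf{Supplementary Material}\end{center}

This supplement proves Theorem~2. Constants $c,C>0$ may depend on $d$, $w$, the law of $s$ and the order of a moment, but not on $R$ or $\Delta\le\min(1,\rho_c/2)$. A term $\negl$ is at most $C_qR^{-q}$ for every $q$, uniformly in $\Delta$. We use the maximum norm on $\mathbb Z^d$ and write $B_R=\{|x|\le R\}$ and $(f,y)=\sum_xf(x)y(x)$. The $\ell^p$ norm of a function is $|f|_p$, and $\|X\|_p=\av{|X|^p}^{1/p}$. We also set
\[
\omega=\rho-m,\qquad \delta s=s-\rho_c,\qquad z=s-m=\Delta+\delta s+\omega,\qquad H_R=\sum_{x\in B_R}h(x).
\]
Rosenthal's inequality and Eq.~(\ref{eq:slots}) give $\|(f,\omega)\|_p+\|(f,\delta s)\|_p\le C|f|_2$.

\section{Construction of the model}

For an example of Eq.~(\ref{eq:slots}), place one slot on each site and displace the slots independently, with law proportional to $(1+|x|)^{-d-\alpha}$~\cite{Gabrielli}. If $\Phi$ is the characteristic function of this law, the structure factor is $1-|\Phi(k)|^2\asymp|k|^\alpha$, which is the case $p=2$. Since $\alpha<d$, Cauchy--Schwarz gives $|f|_\infty^2\le C\int|k|^\alpha|\hat f|^2$. Rosenthal's inequality then yields all higher $p$.

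We use the standard stack construction of the dynamics~\cite{DF,Rolla}. Each site carries a list of independent random directions, and its $j$th jump follows the $j$th entry. Unread entries remain independent of the past. We first work in a finite cube $\Lambda$ and discard particles that leave it. A jump from $x$ is \emph{legal} if $x$ holds more than $s(x)$ particles, and \emph{forced} otherwise.

Let $J(x)$ count the jumps from $x$ in a legal sequence that ends in an absorbing state. If $J'$ counts the jumps in any sequence that ends in an absorbing state, forced jumps included, then
\begin{equation}
J\le J'.
\label{eq:least}
\end{equation}
Indeed, the first site about to exceed $J'$ in the legal sequence has emitted as many particles as under $J'$ and received no more, so it is not active.

The final state is therefore independent of the order of legal jumps. The same argument shows that $J$ increases with $m$ and with $\Lambda$. A vacant site has never emitted, so $h$ decreases with both. The infinite system is the monotone limit $\Lambda\uparrow\mathbb Z^d$, and is stationary. The finite-volume estimates below are uniform in $\Lambda$ and pass to this limit.

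\section{Estimates on the Green function}

Let $\nabla^2f(x)=\sum_{y\sim x}[f(y)-f(x)]$. For a cube $D$, let $G_D$ be the inverse of the operator $-\nabla_D^2$ with zero boundary values outside $D$. We use the standard bounds~\cite{LL}: for $D\subset B_L$,
\begin{equation}
G_D(x,y)\le C\times
\begin{cases}
L, & d=1,\\
\ln\big(2+\frac{L}{1+|x-y|}\big), & d=2,\\
(1+|x-y|)^{-1}, & d=3,
\end{cases}
\qquad G_{B_L}(x,y)\ge cL^{2-d}\ \text{ for } x,y\in B_{L/2}.
\label{eq:G}
\end{equation}
Put $U_L=L^{2-d/2}$ and $g_L=|B_L|^{-1/2}1_{B_L}$. Summation gives, for $G=G_D(x,\cdot)$ and $1\le r\le L$,
\begin{equation}
|G|_\infty\le CU_LL^{-1/2},\quad |G|_4\le CU_LL^{-1/4},\quad |G1_{B_r}|_2\le CU_L(r/L)^{1/2},\quad G_{B_L}g_L\ge cU_L\ \text{ on }B_{L/2}.
\label{eq:norms}
\end{equation}

For $D=B_{2R}$ and $\beta=(1-\alpha)/4$, we measure a field $y$ by the H\"older norm of its potential,
\[
[y]=U_R^{-1}\max_{x\ne x'\in B_{2R+1}}|G_Dy(x)-G_Dy(x')|\,\big(R/|x-x'|\big)^{\beta}.
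\]
As $G_Dy$ vanishes outside $D$, we have $|G_Dy|_\infty\le CU_R[y]$.

\begin{lemma}\label{lem:chain}
Let $a\in\{0,\alpha\}$. Suppose that, under some probability law, $\|(f,y)\|_p^2\le C_p\,(f,(-\nabla^2)^{a/2}f)$ for all $p$ and all $f$ supported in $D$. Then $\|[y]\|_p\le C_p'R^{-a/2}$ for all $p$.
\end{lemma}

\begin{proof}
By operator concavity of $t^{a/2}$, the hypothesis also holds with $\nabla_D^2$ in place of $\nabla^2$. The normalized eigenfunctions of $-\nabla_D^2$ are products of sines, labelled by $j\in\{1,\dots,4R+1\}^d$, with eigenvalues $\asymp|j|^2/R^2$. Their increments between $x$ and $x'$ are at most $CR^{-d/2}\min(1,|j|t)$, where $t=|x-x'|/R$. Taking $f=G_D(x,\cdot)-G_D(x',\cdot)$ and using $d\le3$,
\[
\|G_Dy(x)-G_Dy(x')\|_p^2\le CR^{4-d-a}\sum_j|j|^{a-4}\min(1,|j|t)^2\le CU_R^2R^{-a}\,t^{1-a}.
\]
Since $(1-a)/2\ge2\beta$, Kolmogorov's chaining bound gives the claim for $p>d/\beta$, and hence for all $p$.
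\end{proof}

In particular, $\|[\omega]\|_p\le C$ and $\|[\delta s]\|_p\le CR^{-\alpha/2}$. Applied to the constant field $R^{-d/2}$, the lemma gives $[\Delta]\le C\Delta R^{d/2}$.

\section{Number of jumps}

With $u=J/2d$, the particle balance reads
\begin{equation}
n=m+\nabla^2u+\eta .
\label{eq:balance}
\end{equation}
Here $(f,\eta)$ is the sum, over all jumps, of $f$ at the target minus the mean of $f$ over the neighbours of the source. It is the final value of a martingale. This decomposition is also the basis of Ref.~\cite{BP}, where the order of $\av u$ is found for independent slots. We need all moments, for correlated slots.

\begin{lemma}\label{lem:jumps}
$\|u(x)\|_p\le C\xi^{2-d/2}$ for all $p$, and $\av h=\Delta$ in the infinite system.
\end{lemma}

\begin{proof}
Take $x=0$ and any finite $\Lambda$. For dyadic $r\ge2\xi$, let $E_r$ be the event that $u\le\Delta r^2/8d$ on $B_{r+1}$. With $D=B_r$, define
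\[
F=G_D(\delta s+\omega-\eta),\qquad Q(x)=\frac1{2d}\sum_i(|x_i|-r/2-1)_+^2,\qquad v=\Delta\,Q-F+|F|_\infty .
\]
Then $v\ge0$, and $\nabla^2v\le z-\eta$ in $D$ because $\nabla^2Q\le1$. On $E_r$ we have $v\ge u$ on the outer boundary of $D$. Where $u>v$, the site has emitted and is full, so $\nabla^2u=z-\eta$. The maximum principle gives $u\le v$ in $D$, whence $u\le2|F|_\infty$ on $B_{r/2+1}$. Thus $E_r\setminus E_{r/2}$ requires $|F|_\infty\ge c\Delta r^2=cU_r(r/\xi)^{d/2}$.

By Lemma~\ref{lem:chain}, the term $G_D(\delta s+\omega)$ reaches half this size with probability at most $C_q(\xi/r)^q$, for every $q$. The martingale $G_D\eta(x)$ has increments at most $G_D(x,x)$. The Dirichlet energy of $G_D(x,\cdot)$ equals $G_D(x,x)$, so on $E_r$ its predictable variance is at most $C\Delta r^2G_D(x,x)$. Freedman's inequality~\cite{Freedman} and Eq.~(\ref{eq:norms}) bound the corresponding probability by
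\[
\sum_{x\in D}2\exp[-c\Delta r^2/G_D(x,x)]\le Cr^de^{-c\sqrt r}.
\]
In finite $\Lambda$, $E_r$ holds for all large $r$. Summing over dyadic scales therefore gives $P(E_r^c)\le C_q(\xi/r)^q$, and so $\|u(0)\|_p\le C\Delta\xi^2=C\xi^{2-d/2}$.

In the stationary limit, the mean inflow and outflow at a site are finite and equal. Hence $\av n=\rho$.
\end{proof}

\section{Initial fluctuations around a vacancy}

Write $\av{\cdot}_a$ for the average when the initial occupations are Poisson with positive means $a(x)$.

\begin{lemma}\label{lem:compare}
If $a=b$ outside $D=B_L$ and $G_Da\ge G_Db$, then $\av{H_L}_a\le\av{H_L}_b$.
\end{lemma}

\begin{proof}
We turn one initial condition into the other by a stopping rule in the spirit of Rost~\cite{Rost}. Let $v=G_D(a-b)\ge0$ and $\Lambda\supset B_{L+1}$. Starting from intensity $a$, force each particle of $D$ to walk until it stops or leaves $D$. At each visit to $y\in D$, time zero included, it stops with probability $b(y)/[b(y)+2d\,v(y)]$.

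The mean number of visits to $y$ is $b(y)+2d\,v(y)$, since this function satisfies the balance equation
\[
b(y)+2d\,v(y)=a(y)+\sum_{y'\sim y}v(y'),
\]
whose solution is unique. The particles move independently. The result is thus a Poisson configuration of intensity $b$, plus extra particles outside $D$. Relax it legally, and call the final vacancies $h'$. By monotonicity, $\av{H_L'}\le\av{H_L}_b$.

Now compare with the legal relaxation of the original configuration, using the same lists. By Eq.~(\ref{eq:least}), $J'\ge J$, so at least as many particles are discarded. A site of $\Lambda\setminus D$ has made no forced jump. It either ends full, or has emitted nothing and received at least as many particles as under $J$. In both cases it retains at least as many. By conservation, $D$ retains no more, so $H_L'\ge H_L$.
\end{proof}

The next lemma is the central estimate. It is uniform in $R$ and $\Delta$, however unlikely a vacancy may be.

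\begin{lemma}\label{lem:key}
If $f$ is supported in $B_R$ and $|f|_2\le1$, then $\av{H_R\,e^{(f,\omega)}}\le C\av{H_R}$.
\end{lemma}

\begin{proof}
Let $M$ be the supremum of $\av{H_Re^{(f,\omega)}}/\av{H_R}$ over all $R\ge1$ and all such $f$. Since $h\le s$ and $\av h=\Delta$, Cauchy--Schwarz gives $M\le C/\Delta<\infty$. Exponential tilting of Poisson variables gives, for any $X\ge0$,
\begin{equation}
\av{Xe^{(f,\omega)}}=Z_f\,\av X_{\rho e^{-f}},\qquad 1\le Z_f=\exp\Big[\rho\sum_x(e^{-f}-1+f)\Big]\le C .
\label{eq:tilt}
\end{equation}
Let $L=KR$, $D=B_L$, $a=\rho e^{-f}$ and $b=\rho e^{-g_L/2}$. Then $a-b\ge\rho(g_L/4-|f|)$. By Eq.~(\ref{eq:norms}),
\[
G_D(g_L/4-|f|)\ge U_L\,(c-CK^{-1/2})\ge0\quad\text{on }B_R,
\]
for a large fixed integer $K$. This potential is superharmonic in $D\setminus B_R$, so it is nonnegative throughout $D$. Lemma~\ref{lem:compare}, Eq.~(\ref{eq:tilt}) and Cauchy--Schwarz now give
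\[
\av{H_Re^{(f,\omega)}}\le C\av{H_L}_a\le C\av{H_L}_b\le C\av{H_Le^{(g_L,\omega)/2}}\le C\av{H_L}^{1/2}\av{H_Le^{(g_L,\omega)}}^{1/2}\le CM^{1/2}\av{H_L}.
\]
As $\av{H_L}\le K^d\av{H_R}$, we obtain $M\le CK^dM^{1/2}$, which bounds $M$.
\end{proof}

Under the law weighted by $H_{2R}/\av{H_{2R}}$, Lemma~\ref{lem:key} applied to $\pm f$ gives $\|(f,\omega)\|_p\le C|f|_2$ for $f$ supported in $B_{2R}$. Lemma~\ref{lem:chain} then yields, for every $p$,
\begin{equation}
\av{H_{2R}\,(1+[\omega])^p}\le C\Delta R^d .
\label{eq:palm}
\end{equation}

\section{Distribution of the vacancies}

We now bound the number of vacancies near a given vacancy from both sides. The two bounds are stochastic counterparts of the growth and nondegeneracy estimates for the obstacle problem~\cite{Caffarelli}. Martingales built from Green functions are familiar from internal aggregation~\cite{JLS}.

\begin{lemma}\label{lem:mart}
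Let $D'$ be a cube containing $x$, let $G=G_{D'}(x,\cdot)$, and suppose $0\le\theta G\le1/2$. With $\phi=-\ln(1-\theta G)$, the average over the jumps at fixed $m$ and $s$ satisfies
\[
\av{e^{(\phi,h)}1_{h(x)>0}}\le e^{(\phi,z)} .
\]
\end{lemma}

\begin{proof}
Move one particle at a time. The function $1-\theta G$ is superharmonic except at $x$. Its product over all particle positions is therefore a nonnegative supermartingale until the first jump from $x$. The product starts at $e^{-(\phi,m)}$. If $h(x)>0$, that jump never occurs and the product ends at $e^{(\phi,h-s)}$. Optional stopping gives the claim.
\end{proof}

\begin{lemma}\label{lem:vac}
Let $R\le\xi$, $\varepsilon=\Delta R^{d/2}$ and $X_R=R^{-d/2}H_R$. For every $p\ge1$,
\[
\av{X_R^p}\le C\varepsilon+\negl,\qquad P(H_R>0)\le C\varepsilon+\negl .
\]
\end{lemma}

\begin{proof}
We may take $R$ large, since bounded $R$ is covered by the error term. Let $D=B_{2R}$, $U=U_R$ and $\theta=R^{1/4}/U$.

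\emph{A typical event.} For cubes $D'\subset D$, Eq.~(\ref{eq:norms}) gives $\theta G\le1/2$, and so $0\le\phi-\theta G\le\theta^2G^2$. Since $\Delta\le R^{-1/2}$,
\[
\|(\phi-\theta G,z)\|_p\le\theta^2\big(\Delta|G|_2^2+C|G|_4^2\big)\le C .
\]
Apply Markov's inequality to this bound and to Lemma~\ref{lem:mart}. Outside an event of probability $\negl$, $h(x)>0$ implies $\theta(G,h)\le\theta(G,z)+R^{1/8}$. There are polynomially many pairs $(x,D')$, and $P([\delta s]>1)=\negl$. Hence, on an event $\mathcal G$ of probability $1-\negl$, we have $[z]\le C(1+[\omega])$ and
\begin{equation}
G_{D'}h(x)\le G_{D'}z(x)+R^{-1/8}U\quad\text{whenever } h(x)>0 \text{ and } x\in D'\subset D .
\label{eq:good}
\end{equation}

\emph{Moments.} Suppose that $\mathcal G$ holds and $x\in B_R$ is vacant. Take $D'=D$ in Eq.~(\ref{eq:good}). The lower bound in Eq.~(\ref{eq:G}) gives $X_R\le C(1+[\omega])$. The complement of $\mathcal G$ contributes $\negl$ to any moment, because $h\le s$. Thus
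\[
\av{X_R^p}\le C\av{X_R(1+[\omega])^{p-1}}+\negl,
\]
and Eq.~(\ref{eq:palm}) proves the first claim.

\emph{Probability of a vacancy.} Relax the system in two stages. First use the intensity $b=\rho e^{-g_{2R}/2}$, and mark the quantities of this stage by a subscript $b$. Then add independent Poisson particles of intensity $f=\rho-b\ge\rho g_{2R}/4$. By Eq.~(\ref{eq:norms}), $G_Df\ge4c_1U$ on $B_R$ for some $c_1>0$.

The added particles see $h_b$ as their slots. Apply Lemma~\ref{lem:mart} to them with $D'=D$, average over their numbers, and use $\phi\le2\theta G$. For $x\in B_R$ this gives
\[
P\big(h(x)>0\,\big|\,h_b\big)\le\exp\big[2\theta\,G_Dh_b(x)-\theta\,G_Df(x)\big].
\]
The right side is at most $\exp(-2c_1R^{1/4})$ when $G_Dh_b(x)\le c_1U$. Up to probability $\negl$, the event $H_R>0$ therefore implies that some $x\in B_R$ has $h_b(x)>0$ and $G_Dh_b(x)>c_1U$.

We must exclude that this potential comes from a few vacancies very close to $x$. By Eq.~(\ref{eq:tilt}), the law of the first stage has a density of bounded second moment with respect to the original law. So $\mathcal G$ also holds in the first stage with probability $1-\negl$. Let $D'=x+B_r$ and $t=(r+1)/R\le1$.

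The quantity $G_{D'}z_b(x)$ equals $G_Dz_b(x)$ minus an average of $G_Dz_b$ over the outer boundary of $D'$. It is thus at most $U[z_b]t^\beta$. The difference $G_D(x,\cdot)-G_{D'}(x,\cdot)$ is harmonic in $D'$, so Eq.~(\ref{eq:G}) bounds it everywhere by $CR^{2-d}/t$. Together with Eq.~(\ref{eq:good}), these two bounds give
\[
c_1\le C(1+[\omega_b])\,t^\beta+R^{-1/8}+CX_{2R,b}/t .
\]
Choose $t\asymp(1+[\omega_b])^{-1/\beta}$ so that the first term is at most $c_1/3$. This is possible unless $1+[\omega_b]\ge cR^\beta$, an event of probability $\negl$. We conclude that $X_{2R,b}(1+[\omega_b])^{1/\beta}\ge c$. By Markov's inequality and Eq.~(\ref{eq:tilt}),
\[
P(H_R>0)\le C\av{X_{2R}\,e^{(g_{2R},\omega)/2}\,(1+[\omega])^{1/\beta}}+\negl .
\]
Cauchy--Schwarz, Lemma~\ref{lem:key} and Eq.~(\ref{eq:palm}) bound the average by $C\varepsilon$.
\end{proof}

Since $\av{X_R}\asymp\varepsilon=(R/\xi)^{d/2}$ and $P(H_R>0)\ge\av{X_R}^2/\av{X_R^2}$, Lemma~\ref{lem:vac} proves part (c) of Theorem~2: for $R\ge\xi^a$ the error terms are at most $C\varepsilon$. So far only the upper bound in Eq.~(\ref{eq:slots}) has been used. Part (c) therefore also holds for the usual particle--hole model, $s\equiv1$.

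\section{Moments of the coarse-grained density}

\emph{Large windows.} Let $\psi$ be supported in $B_L$ with $L\ge\xi$, and let its first and second differences be at most $CL^{-d-1}$ and $CL^{-d-2}$. By Eq.~(\ref{eq:balance}), $(\psi,n-m)=(\nabla^2\psi,u)+(\psi,\eta)$. Lemma~\ref{lem:jumps} and Burkholder's inequality give
\begin{equation}
\|(\psi,n-m)\|_p\le CL^{-2}\xi^{2-d/2}+CL^{-d-1}\big(L^d\xi^{2-d/2}\big)^{1/2}\le CL^{-d/2}(\xi/L)^{1/2}.
\label{eq:large}
\end{equation}
The choice $\psi=w_R$ proves part (b). It also proves the upper bound in Eq.~(\ref{eq:main}) for $R\ge\xi$, because $\|\rho_R^0-\rho\|_p\le CR^{-d/2}$.

For the lower bound, fix any $c_0>0$ and let $R\ge c_0\xi$. Take $\psi=w_R*w_{KR}$. Then $(\psi,n)$ is an average of translates of $\rho_R$, so its standard deviation is at most $\sigma(R)$. That of $(\psi,m)$ is $\sqrt\rho\,|\psi|_2\ge c(KR)^{-d/2}$. For $K$ large enough in terms of $c_0$, Eq.~(\ref{eq:large}) gives $\sigma(R)\ge c'R^{-d/2}$. Jensen's inequality then gives the lower bound in Eq.~(\ref{eq:main}) for all $R\ge c_0\xi$.

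\emph{Small windows.} For $R\le\xi$, put $y=R^{-\alpha/2}$ and write
\[
R^{d/2}(\rho-\rho_R)=X-W,\qquad X=R^{d/2}(w_R,h),\qquad W=\varepsilon+R^{d/2}(w_R,\delta s).
\]
Equation~(\ref{eq:main}) asserts that $\av{|X-W|^p}\asymp y^p+\varepsilon$. Since $\int|k|^\alpha|\hat w_R|^2\asymp R^{-d-\alpha}$, Eq.~(\ref{eq:slots}) gives $\|W\|_p\asymp y+\varepsilon$. Also $0\le X\le CX_R$ and $\av X=\varepsilon$. The upper bound follows at once from Lemma~\ref{lem:vac}.

For the lower bound we may assume that $\varepsilon$ is small, since $R\ge c_0\xi$ has been treated. Keeping only the event $X=0$,
\[
\av{(X-W)^2}\ge\av{W^2}-\|W\|_4^2\,P(X>0)^{1/2}\ge cy^2 ,
\]
because Lemma~\ref{lem:vac} makes $P(X>0)$ small for $R\ge R_0$. Hence $\av{|X-W|^p}\ge cy^p$. This suffices when $\varepsilon\le My^p$, for any fixed $M\ge1$.

When $\varepsilon\ge My^p$, the error terms in Lemma~\ref{lem:vac} are at most $C\varepsilon$. H\"older's inequality,
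\[
\varepsilon=\av X\le\|X\|_p\,P(X>0)^{1-1/p},
\]
then shows that $\av{X^p}\asymp\varepsilon$, with constants independent of $M$. Consequently
\[
\|W\|_p/\|X\|_p\le C\big(M^{-1/p}+\varepsilon^{1-1/p}\big).
\]
For large $M$ and small $\varepsilon$, both $\av{|X-W|^p}$ and $\av{(X-W)^p}$ lie within a factor of two of $\av{X^p}$. This proves part (a) and completes the proof of Theorem~2.

\end{document}
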